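# A short proof of the qtRSK\* theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieden and Schreier-Aigner introduced $qt\mathrm{RSK}^*$, a randomized dual RSK correspondence, and proved that it is a probabilistic bijection for the dual Cauchy identity for Macdonald polynomials. We give a short, self-contained proof of their theorem, with the same probabilities and the same range of parameters. The main step is the compatibility of the probabilities with Macdonald's weights. We reduce it to a single cancellation between Laurent polynomials.

## 1. Introduction

### Known results

The dual Cauchy identity
$$\sum_\lambda P_\lambda(\mathbf x;q,t)\,P_{\lambda'}(\mathbf y;t,q)=\prod_{i,j}(1+x_iy_j)\tag{1}$$
is due to Macdonald [M, VI (5.4)]. For Schur polynomials it is proved bijectively by Knuth's dual RSK correspondence [K], which can be described by Fomin's growth diagrams [F]. Matveev and Petrov [MP] found randomized versions for $q$-Whittaker polynomials. Aigner and Frieden [AF] treated general $q,t$ for permutation matrices, using the probabilistic bijections of Bufetov and Petrov [BP].

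Frieden and Schreier-Aigner [FS] then constructed $qt\mathrm{RSK}^*$ for all $\{0,1\}$-matrices. Their main theorem [FS, Theorem 4.11] says that it is a probabilistic bijection. This is a statement about explicit transition probabilities, and it refines (1).

We know of no proof of that theorem other than the original one. Among later works, [SV] uses the case of words to construct a partial $(q,t)$-Bender–Knuth involution. The survey [P] derives RSK-type correspondences from the Yang–Baxter equation for Schur, Hall–Littlewood and $q$-Whittaker weights.

### What is new

The theorem and the probabilities are those of [FS]. Our contribution is a simpler proof.

| Step | Proof in [FS] | Proof here |
|---|---|---|
| Compatibility with the weights | A hook-length form of the probabilities, resting on eight product identities and four variants, and an $8\times8$ table of cell types (§§5.2–5.3) | One telescoping sum, one inclusion–exclusion, and one cancellation (§5) |
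| Signs, monomial prefactors, regularity at $q=0$ or $t=0$ | A matching of steps in two lattice paths (§4.3) | The one-line count (5) and the bound $p\le1$ (§4) |
| Probabilities sum to 1 | Symmetric interpolation, proved by evaluating a determinant of Schur polynomials (§5.1) | Divisibility by the Vandermonde product (§3) |

The key observation is Lemma 4. It says that the corners *not* used in a growth step are encoded by a *linear* expression in the four partitions of that step.

The proof uses no lemma of [FS] and no property of Macdonald polynomials beyond the definition of the tableau weights. We do not discuss the separate results on specializations in [FS, §§6–7].

Several tools are borrowed.

- Encoding a diagram and its corners by a generating polynomial is standard; see [GT].
- Writing Macdonald weights as multiplicative functions of sums of monomials appears, for example, in [L].
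- Bilinear formulas for arm–leg sums are familiar from Hilbert schemes [N, Ch. 5].
- Lemma 2 is the identity that [FS] derive from Chen–Louck interpolation [CL]. We prove it directly by a classical argument and specialize it as they do.
- Section 6 is the usual growth-diagram argument.

## 2. The theorem

### Weights

The cell $(x,y)$ of a partition lies in column $x$ and row $y$. Columns are numbered from the left and rows from the bottom. Write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, and $\mu\prec'\lambda$ if it is a vertical strip.

For $c=(x,y)\in\lambda$ put
$$b_\lambda(c)=\frac{1-th}{1-qh},\qquad\text{where } h=q^{\lambda_y-x}\,t^{\lambda'_x-y}.$$
For $\mu\prec\lambda$ and $\mu\prec'\rho$, Macdonald's weights [M, VI (6.24)] are
$$\psi_{\lambda/\mu}=\prod_c\frac{b_\mu(c)}{b_\lambda(c)},\qquad \psi'_{\rho/\mu}(q,t)=\psi_{\rho'/\mu'}(t,q).$$
The product is over the cells $c\in\mu$ whose column does not meet $\lambda/\mu$. One usually also requires the row of $c$ to meet $\lambda/\mu$, but the other cells contribute 1. In [FS], $\psi'$ is written $\varphi^*$.

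### Corners

Fix partitions $\lambda,\rho$, and suppose that at least one of the sets
$$\mathcal D=\{\mu:\mu\prec\lambda,\ \mu\prec'\rho\},\qquad \mathcal U=\{\nu:\lambda\prec'\nu,\ \rho\prec\nu\}$$
is nonempty. Put $\rho_0=\infty$. For $y\geq1$, call

- the cell $(\lambda_y+1,y)$ *addable* if $\rho_y\le\lambda_y<\rho_{y-1}$;
- the cell $(\rho_y,y)$ *removable* if $\lambda_{y+1}<\rho_y\le\lambda_y$.

Part (a) of the next lemma shows that these are the addable and removable corners of [FS].

**Lemma 1.**

(a) *The elements of $\mathcal U$ are obtained by adding an arbitrary set of addable cells to $\lambda\cup\rho$. The elements of $\mathcal D$ are obtained by deleting an arbitrary set of removable cells from $\lambda\cap\rho$.*

(b) *These cells can be listed as $c_0,c_1,\dots,c_{2d}$, with $c_i$ addable for even $i$ and removable for odd $i$, in the following way. Each removable cell is strictly left of and weakly above its predecessor. Each addable cell other than $c_0$ is weakly left of and strictly above its predecessor.*

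*Proof.* (a) The conditions $\mu\in\mathcal D$ and $\nu\in\mathcal U$ read
$$\max(\lambda_{y+1},\rho_y-1)\le\mu_y\le\min(\lambda_y,\rho_y),\qquad \max(\lambda_y,\rho_y)\le\nu_y\le\min(\lambda_y+1,\rho_{y-1}).$$
They constrain each row separately, and they force $\mu$ and $\nu$ to be partitions. Either system is solvable exactly when $\lambda_{y+1}\le\rho_y\le\lambda_y+1$ for all $y\ge1$. Each range then contains one or two integers. It contains two exactly when row $y$ has a removable cell (for $\mu_y$) or an addable cell (for $\nu_y$).

(b) The zigzag sequence
$$\rho_0-\lambda_1\ \ge\ \rho_1-\lambda_1\ \le\ \rho_1-\lambda_2\ \ge\ \rho_2-\lambda_2\ \le\ \cdots$$
starts positive and is eventually zero. Its passages from positive to nonpositive correspond to the addable cells, and its passages back correspond to the removable cells. This gives the alternation and the claims about rows.

For the columns, suppose that an addable cell in row $y$ precedes a removable cell in row $y'\ge y$. Then $\rho_{y'}\le\lambda_{y'}<\lambda_y+1$. If a removable cell in row $y$ precedes an addable cell in row $y'>y$, then $\lambda_{y'}+1\le\rho_{y'-1}\le\rho_y$. ∎

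### Local probabilities

Put $u=1/q$ and $\theta=t/q$, and give the cell $(x,y)$ the weight $w(x,y)=u^{x-1}t^{y-1}$. Define
$$\varepsilon_i=(-1)^i,\qquad w_i=w(c_i),\qquad z_i=\begin{cases}w_i& i\text{ even},\\ \theta w_i& i\text{ odd}.\end{cases}$$

A *square* is a quadruple $(\mu,\lambda,\rho,\nu)$ with $\mu\in\mathcal D$ and $\nu\in\mathcal U$ whose *entry* $e=|\mu|+|\nu|-|\lambda|-|\rho|$ is 0 or 1. Let $J=\{i:c_i\in\nu/\mu\}$ be the set of corners that it uses. By Lemma 1, squares with given $\lambda,\rho$ correspond bijectively to sets $J\subseteq\{0,\dots,2d\}$ such that
$$e=\sum_{i\in J}\varepsilon_i\in\{0,1\}.$$
The odd elements of $J$ encode $\mu$, and the even elements encode $\nu$.

The *forward* and *backward probabilities* of the square are
$$p=\prod_{i\in J,\ j\notin J}(w_i-z_j)^{-\varepsilon_i\varepsilon_j},\qquad \bar p=\prod_{i\in J,\ j\notin J}(\theta w_i-z_j)^{-\varepsilon_i\varepsilon_j}.\tag{2}$$
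No factor vanishes, by (4) below. These are exactly the probabilities of [FS, §4.2]. In the notation used there,
$$S_k=O_k=w_{2k},\qquad \overline S_k=\theta w_{2k},\qquad R_k=w_{2k-1},\qquad \overline R_k=I_k=\theta w_{2k-1}.$$

**Theorem A** (local form; [FS, Theorems 4.3, 4.4 and Corollary 4.7(3)]). *Fix $\lambda,\rho$.*

1. *The sum of $p$ over the squares with given $\mu\in\mathcal D$ and given $e\in\{0,1\}$ is 1. The sum of $\bar p$ over the squares with given $\nu\in\mathcal U$ is 1.*
2. *If $q,t\in[0,1)$ or $q,t\in(1,\infty)$, then the rational functions $p,\bar p$ are regular at $(q,t)$, with values in $[0,1]$.*
3. *Every square satisfies $\psi_{\lambda/\mu}\,\psi'_{\rho/\mu}\;p=\psi_{\nu/\rho}\,\psi'_{\nu/\lambda}\;\bar p$.*

### The correspondence

Fix $m,n\ge1$. A *tableau pair* $(P,Q)$ consists of chains
$$\varnothing=P^0\prec\dots\prec P^m,\qquad \varnothing=Q^0\prec'\dots\prec'Q^n,\qquad P^m=Q^n.$$
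Thus $P$ is a semistandard tableau with entries at most $m$, and $Q$ is a dual semistandard tableau of the same shape with entries at most $n$. The weights of an $m\times n$ $\{0,1\}$-matrix $A$ and of a tableau pair are
$$\omega(A)=\prod_{i,j}(x_iy_j)^{A_{ij}},\qquad \bar\omega(P,Q)=\prod_i\psi_{P^i/P^{i-1}}\,x_i^{|P^i/P^{i-1}|}\ \prod_j\psi'_{Q^j/Q^{j-1}}\,y_j^{|Q^j/Q^{j-1}|}.$$

A *growth* is an array of partitions $\Lambda_{ij}$, for $0\le i\le m$ and $0\le j\le n$, with two properties. First, $\Lambda_{ij}=\varnothing$ when $ij=0$. Second, every quadruple $(\Lambda_{i-1,j-1},\Lambda_{i,j-1},\Lambda_{i-1,j},\Lambda_{ij})$ is a square.

The entries of these squares form a matrix $A$, and $P^i=\Lambda_{in}$, $Q^j=\Lambda_{mj}$ form a tableau pair. We then write $\Lambda:A\to(P,Q)$. The correspondence $qt\mathrm{RSK}^*$ is defined by
$$\mathcal P(A\to P,Q)=\sum_{\Lambda:A\to(P,Q)}\ \prod_{\text{squares}}p,\qquad \overline{\mathcal P}(A\leftarrow P,Q)=\sum_{\Lambda:A\to(P,Q)}\ \prod_{\text{squares}}\bar p.$$

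**Theorem B** (main theorem; [FS, Theorem 4.11]). *The pair $\mathcal P,\overline{\mathcal P}$ is a probabilistic bijection. That is,*
$$\sum_{(P,Q)}\mathcal P(A\to P,Q)=1,\qquad \sum_A\overline{\mathcal P}(A\leftarrow P,Q)=1,$$
$$\omega(A)\,\mathcal P(A\to P,Q)=\bar\omega(P,Q)\,\overline{\mathcal P}(A\leftarrow P,Q).\tag{3}$$
*Moreover, $\mathcal P$ and $\overline{\mathcal P}$ take values in $[0,1]$ when $q,t\in[0,1)$ or $q,t\in(1,\infty)$.*

### Two facts about the factors in (2)

Let $\mathcal H=\{q^at^b:a,b\in\mathbb Z_{\ge0}\}$. By Lemma 1(b), the ratio $w_{i+1}/w_i$ lies in $q\mathcal H$ for even $i$ and in $t\mathcal H$ for odd $i$. It follows that the monomial
$$h_{ij}=\frac{z_j}{tw_i}\quad(j>i),\qquad\qquad h_{ij}=\frac{w_i}{qz_j}\quad(j<i)$$
lies in $\mathcal H$. Indeed, for $|i-j|=1$ this restates the previous sentence, and moving $i$ away from $j$ multiplies $h_{ij}$ by an element of $\mathcal H$. The factors in (2) are therefore
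$$\begin{aligned}
j>i:&\qquad w_i-z_j=w_i(1-th_{ij}), &\theta w_i-z_j&=\theta w_i(1-qh_{ij}),\\
j<i:&\qquad w_i-z_j=-z_j(1-qh_{ij}),\quad &\theta w_i-z_j&=-z_j(1-th_{ij}).
\end{aligned}\tag{4}$$

Next, since $\sum_{j=i+1}^{2d}\varepsilon_j=(1-\varepsilon_i)/2$ and $e^2=e$, we have
$$\sum_{\substack{i\in J,\ j\notin J\\ j>i}}\varepsilon_i\varepsilon_j=\sum_{i\in J}\varepsilon_i\frac{1-\varepsilon_i}2-\sum_{\substack{i,j\in J\\ j>i}}\varepsilon_i\varepsilon_j=\frac{e-|J|}2-\frac{e^2-|J|}2=0.\tag{5}$$
By the reflection $i\mapsto 2d-i$, the corresponding sum over $j<i$ also vanishes.

## 3. The probabilities sum to one

Let $v_0,\dots,v_{2d+1}$ be indeterminates. Call $K\subseteq\{0,\dots,2d+1\}$ *balanced* if it has equally many even and odd elements, and put
$$\pi_K=\prod_{i\in K,\ j\notin K}(v_i-v_j)^{-\varepsilon_i\varepsilon_j}.$$

**Lemma 2.** *The sum of $\pi_K$ over the balanced sets with prescribed odd elements is 1. The same holds with "even" in place of "odd".*

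*Proof.* The two statements are symmetric, so we prove the first. Regard the sum $\Sigma$ as a function of $v_0,v_2,\dots,v_{2d}$, over the field generated by the other variables. It is symmetric, and its product with the Vandermonde polynomial $\Delta$ of these variables is a polynomial. That polynomial is antisymmetric, hence divisible by $\Delta$. So $\Sigma$ is itself a polynomial.

Both $K$ and its complement are balanced, so $\pi_K$ has degree 0 in each variable. Hence $\Sigma$ does not depend on $v_0,v_2,\dots,v_{2d}$.

Now set $v_{2k}=v_{2k+1}$ for all $k$. No denominator vanishes, and $\pi_K=0$ unless $K$ is a union of pairs $\{2k,2k+1\}$. Exactly one such $K$ occurs in the sum, and its factors cancel to give $\pi_K=1$. ∎

*Proof of Theorem A(1).* The map $K\mapsto J=K\setminus\{2d+1\}$ identifies balanced sets with squares, and $e=1$ exactly when $2d+1\in K$. So prescribing the odd elements of $K$ means prescribing $(\mu,e)$. Prescribing the even elements means prescribing $\nu$.

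Let $v_{2d+1}\to\infty$ in Lemma 2. The product of the factors containing $v_{2d+1}$ tends to 1, so these factors are simply deleted.

For the first sum, put $v_i=w_i$ for $i\in J$ and $v_j=z_j$ for $j\notin J$. This is the same substitution in every term, because $w_i=z_i$ for even $i$. It gives $\sum p=1$.

For the second sum, put $v_i=\theta w_i$ for $i\in J$ and $v_j=z_j$ for $j\notin J$. This is again the same in every term, because $\theta w_i=z_i$ for odd $i$. It gives $\sum\bar p=1$. ∎

## 4. Positivity

*Proof of Theorem A(2).* A vanishing sum of signs has an even number of terms. So by (5), the number of pairs $i\in J$, $j\notin J$ with $j>i$ is even, and so is the number with $j<i$. By (4),
$$p=q^at^b\,G\qquad(a,b\in\mathbb Z),$$
where $G$ is a product of an even number of factors $(1-h)^{\pm1}$ with $h\in\mathcal H\setminus\{1\}$. Thus $p>0$ on $(0,1)^2$ and on $(1,\infty)^2$. By Theorem A(1), also $p\le1$ there.

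The function $G$ is regular and positive on $[0,1)^2$. Letting $q\to0$ with $t=\frac12$, the bound $p\le1$ forces $a\ge0$. Likewise $b\ge0$. So $p$ is regular on $[0,1)^2$, and its values there lie in $[0,1]$ by continuity. The same argument applies to $\bar p$. ∎

## 5. Compatibility with the weights

We work in the ring $\mathcal L=\mathbb Z[q^{\pm1},t^{\pm1}]$, with the involution $Z^*(q,t)=Z(q^{-1},t^{-1})$. For a diagram or skew diagram $C$, let
$$B_C=\sum_{c\in C}w(c).$$

The additive group of $\mathcal L$ is free on the monomials. We may therefore define $\beta:\mathcal L\to\mathbb Q(q,t)^\times$ by $\beta(Z+Z')=\beta(Z)\beta(Z')$ and, for a monomial $h$,
$$\beta(h)=\begin{cases}\dfrac{1-th}{1-qh}&h\in\mathcal H,\\[6pt] 1&h\notin\mathcal H.\end{cases}$$
Thus $\beta$ discards every monomial with a negative exponent. This is what spares us from tracking the relative positions of cells.

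**Lemma 3.** *For $\mu\prec\lambda$ and $\mu\prec'\rho$,*
$$\begin{aligned}
\psi_{\lambda/\mu}&=\beta\big(-t^{-1}B_{\lambda/\mu}^*\,X_{\lambda/\mu}\big),&\quad\text{where }\ X_{\lambda/\mu}&=1-(1-u)(B_\lambda-tB_\mu),\\
\psi'_{\rho/\mu}&=\beta\big(q^{-1}B_{\rho/\mu}\,Y_{\rho/\mu}^*\big),&\quad\text{where }\ Y_{\rho/\mu}&=1-(1-t)(B_\rho-uB_\mu).
\end{aligned}$$

*Proof.* Call a column $x\le\lambda_1$ *free* if it does not meet $\lambda/\mu$. Column $x\le\lambda_1$ contributes $u^{x-1}(1-t^{\mu'_x})$ to $B_\lambda-tB_\mu$ if it is free, and $u^{x-1}$ otherwise. Summing geometric series gives
$$X_{\lambda/\mu}=u^{\lambda_1}+(1-u)\sum_{x\text{ free}}u^{x-1}t^{\mu'_x},\qquad -t^{-1}(1-u)B^*_{\lambda/\mu}=\sum_{y\ge1}\big(q^{\mu_y-1}-q^{\lambda_y-1}\big)t^{-y}.$$
Hence
$$-t^{-1}B^*_{\lambda/\mu}X_{\lambda/\mu}=-t^{-1}u^{\lambda_1}B^*_{\lambda/\mu}+\sum_{x\text{ free}}\ \sum_{y\ge1}\big(q^{\mu_y-x}-q^{\lambda_y-x}\big)t^{\mu'_x-y}.$$
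The first term on the right contains only negative powers of $t$, as do the terms with $y>\mu'_x$. So $\beta$ discards them. Each remaining term belongs to a cell $c=(x,y)\in\mu$ in a free column, and $\beta$ maps it to $b_\mu(c)/b_\lambda(c)$. This proves the first formula.

Let $\sigma$ exchange $q$ and $t$. Directly from the definitions,
$$\sigma B_{C'}=B_C^*,\qquad \sigma X_{\rho'/\mu'}=Y^*_{\rho/\mu},\qquad \sigma\beta(Z)=\beta(-\sigma Z).$$
Applying $\sigma$ to the first formula for $\rho'/\mu'$ gives the second. ∎

Now fix a square, and put
$$D=B_{\nu/\rho}-B_{\lambda/\mu}=B_{\nu/\lambda}-B_{\rho/\mu},\qquad F=1-B_\nu+uB_\lambda+tB_\rho-utB_\mu.$$
These two polynomials list the used and the unused corners.

**Lemma 4.** *We have $D=\sum_{i\in J}\varepsilon_iw_i$ and $F=\sum_{j\notin J}\varepsilon_jz_j$.*

*Proof.* The first formula follows from $B_\lambda+B_\rho=B_{\lambda\cup\rho}+B_{\lambda\cap\rho}$.

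For the second, put $\mu_0=\rho_0=\infty$, and write $[\,\cdot\,]$ for the indicator of a condition. For $x,y\ge0$, the coefficient of $u^xt^y$ in $F$ is
$$-[x<\nu_{y+1}]+[x\le\lambda_{y+1}]+[x<\rho_y]-[x\le\mu_y].$$
(On the axes, the last three brackets contribute an extra $[x=0]+[y=0]-[xy=0]=[x=y=0]$. This accounts for the term 1 in $F$.)

By the strip inequalities, the first of the four conditions implies both middle ones, and each middle one implies the last. So the coefficient is zero except in two cases.

- *Only the first condition fails*, and the coefficient is $+1$. Since $\nu\supseteq\lambda\cup\rho$, this means $\rho_{y+1}\le\nu_{y+1}=\lambda_{y+1}=x<\rho_y$. Equivalently, $(x+1,y+1)$ is an addable cell that is not in $\nu$.
- *Only the last condition holds*, and the coefficient is $-1$. Since $\mu\subseteq\lambda\cap\rho$, this means $\lambda_{y+1}<x=\rho_y=\mu_y\le\lambda_y$. Equivalently, $(x,y)$ is a removable cell that is in $\mu$.

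These cells are exactly the $c_j$ with $j\notin J$, and in both cases $z_j=u^xt^y$. ∎

*Proof of Theorem A(3).* Put
$$M=B_{\nu/\lambda}-tB_{\rho/\mu},\qquad N=B_{\nu/\rho}-uB_{\lambda/\mu}.$$
Comparing coefficients of $B_\mu,B_\lambda,B_\rho,B_\nu$ shows that
$$X_{\lambda/\mu}=F+M,\qquad X_{\nu/\rho}=F+uM,\qquad Y_{\rho/\mu}=F+N,\qquad Y_{\nu/\lambda}=F+tN.$$
Lemma 3 therefore gives
$$\begin{aligned}
\frac{\psi_{\lambda/\mu}}{\psi_{\nu/\rho}}&=\beta\left(\frac{B^*_{\nu/\rho}(F+uM)-B^*_{\lambda/\mu}(F+M)}{t}\right)=\beta\left(\frac{D^*F}{t}+\frac{MN^*}{qt}\right),\\[4pt]
\frac{\psi'_{\rho/\mu}}{\psi'_{\nu/\lambda}}&=\beta\left(\frac{B_{\rho/\mu}(F^*+N^*)-B_{\nu/\lambda}(F^*+t^{-1}N^*)}{q}\right)=\beta\left(-\frac{DF^*}{q}-\frac{MN^*}{qt}\right).
\end{aligned}$$
Multiply the two lines. The terms $MN^*$ cancel, and Lemma 4 yields
$$\frac{\psi_{\lambda/\mu}\,\psi'_{\rho/\mu}}{\psi_{\nu/\rho}\,\psi'_{\nu/\lambda}}=\beta\left(\frac{D^*F}{t}-\frac{DF^*}{q}\right)=\prod_{i\in J,\ j\notin J}\beta\left(\frac{z_j}{tw_i}-\frac{w_i}{qz_j}\right)^{\varepsilon_i\varepsilon_j}.\tag{6}$$

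In each factor, one of the two monomials is $h_{ij}\in\mathcal H$. The other is $1/(qt\,h_{ij})$, which $\beta$ discards. By (4),
$$\beta\left(\frac{z_j}{tw_i}-\frac{w_i}{qz_j}\right)=\begin{cases}\beta(h_{ij})=\theta\,\dfrac{w_i-z_j}{\theta w_i-z_j}& j>i,\\[10pt] \beta(h_{ij})^{-1}=\dfrac{w_i-z_j}{\theta w_i-z_j}& j<i.\end{cases}$$
By (5), the extra factors $\theta$ have total exponent zero. So the right side of (6) equals $\bar p/p$. ∎

**Example.** Let $\mu=(2)$, $\lambda=\rho=(2,1)$ and $\nu=(3,2)$. Then $(w_0,\dots,w_4)=(u^2,u,ut,t,t^2)$ and $J=\{0,2,3\}$, so
$$D=u^2+ut-t,\qquad F=t^2-u^2t.$$
After monomials with a negative exponent are discarded, $D^*F/t-DF^*/q$ becomes $q^2t-1$. So the ratio of weights and the ratio $\bar p/p$ both equal
$$\frac{\beta(q^2t)}{\beta(1)}=\frac{(1-q^2t^2)(1-q)}{(1-q^3t)(1-t)}.$$

## 6. Proof of Theorem B

Fix $A$. The growths with matrix $A$ are built by filling in the squares $(i,j)$ in lexicographic order. At each step $\mu,\lambda,\rho,e$ are known and $\nu$ is chosen. By Theorem A(1), the values of $p$ for these choices sum to 1. Hence $\sum_{(P,Q)}\mathcal P(A\to P,Q)=1$.

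Fix $(P,Q)$ instead, and fill in the squares in reverse order. At each step $\lambda,\rho,\nu$ are known and $(\mu,e)$ is chosen. Row 0 and column 0 come out empty, because $\Lambda_{0j}\subseteq\Lambda_{0n}=\varnothing$ and $\Lambda_{i0}\subseteq\Lambda_{m0}=\varnothing$. So Theorem A(1) gives $\sum_A\overline{\mathcal P}(A\leftarrow P,Q)=1$.

Together with Theorem A(2), these two sums show that all values lie in $[0,1]$ in the stated ranges.

Finally, let $\Lambda:A\to(P,Q)$, and multiply the identity of Theorem A(3) over all squares of $\Lambda$. The weight of each interior edge of the grid occurs once on each side and cancels. The edges in row 0 and column 0 have weight 1. What remains is
$$\prod_{\text{squares}}p=\prod_i\psi_{P^i/P^{i-1}}\prod_j\psi'_{Q^j/Q^{j-1}}\prod_{\text{squares}}\bar p.$$
The entries telescope along rows and columns:
$$\sum_jA_{ij}=|P^i/P^{i-1}|,\qquad \sum_iA_{ij}=|Q^j/Q^{j-1}|.$$
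So $\omega(A)$ and $\bar\omega(P,Q)$ contain the same monomial in $\mathbf x,\mathbf y$. Summing over $\Lambda$ gives (3). ∎

## 7. Two consequences

**The dual Cauchy identity.** Sum (3) over all $A$ and all $(P,Q)$. This gives $\sum_A\omega(A)=\sum_{(P,Q)}\bar\omega(P,Q)$. With Macdonald polynomials defined by their tableau expansion [M, VI §7], as in [FS], this is (1) in the variables $x_1,\dots,x_m$ and $y_1,\dots,y_n$.

**The classical limits.** Given $(\mu,e)$, exactly one choice of $J$ is a union of some of the blocks $\{0\},\{1,2\},\dots,\{2d-1,2d\}$. It sends each removed cell to the next addable cell, and it adds $c_0$ if $e=1$. This is the local rule of dual row insertion.

Substitute (4) into (2) for this $J$. The prefactors $w_i$ and $-z_j$ receive the exponents
$$-\varepsilon_i\sum_{j\notin J,\ j>i}\varepsilon_j\qquad\text{and}\qquad-\varepsilon_j\sum_{i\in J,\ i>j}\varepsilon_i.$$
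Both sums run over whole two-element blocks, so both vanish. Hence $p=1$ at $q=t=0$. By Theorem A, every other choice then has probability 0.

As $q,t\to\infty$, the factor $w_i-z_j$ is asymptotic to $-z_j$ for $j>i$ and to $w_i$ for $j<i$. The same argument with the blocks $\{0,1\},\dots,\{2d-2,2d-1\},\{2d\}$ gives the local rule of dual column insertion. This recovers [FS, Corollary 4.7(1),(2)].
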